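# GIBBS MEASURES AND QUENCHED JOINT MEASURES WITHOUT TRANSLATION INVARIANT WEAKLY GIBBSIAN REPRESENTATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract:** Does a translation invariant lattice measure with regular conditional probabilities have a translation invariant potential, if absolute convergence is only required almost everywhere? We prove that it need not. In every dimension and for every finite spin space, the invariant Gibbs measures of a generic invariant, continuous, positive specification have no such potential. So, in the translation invariant setting, weak Gibbsianness is implied neither by almost Gibbsianness nor even by quasilocality.

We also construct a quenched model with independent disorder, and with an interaction that is absolutely summable in the mean, whose joint measure has no such potential. Morita's annealed description of a quenched system can therefore fail in its almost sure form.

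## I. Introduction

Many natural lattice measures are not Gibbs measures [EFS]. Dobrushin proposed to describe them by potentials that converge absolutely only on a set of full measure. Such "weakly Gibbsian" descriptions [LM] have been found for projections and renormalizations of low temperature phases [DS], [BKL]. For a disordered system, a description of this kind for the joint law of spins and disorder is what Morita's equilibrium ensemble approach requires [Mo], [EK].

Külske [K] obtained two general results for joint measures of finite range models with independent disorder. There is always an almost surely convergent potential which inherits translation invariance. There is also always an almost surely *absolutely* convergent potential, but its construction breaks translation invariance. To have both properties at once he needed decay of averaged correlations. For the ordered random field Ising model both were obtained in [KLR].

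The same conflict appears for continuous specifications. Kozlov's potential [Koz] is uniformly absolutely summable but not invariant. Sullivan's [Su] is invariant, but only its energy differences are absolutely summable. Barbieri, Gómez, Marcus, Meyerovitch and Taati [BGMMT] settled the old question of whether the two can be combined: some invariant continuous specification on $\{0,1\}^{\mathbb Z}$ has no invariant potential with $\sum_{A\ni0}\|U_A\|_\infty<\infty$.

That result does not exclude a weakly Gibbsian description, which imposes no bound on norms, moments or speed of convergence. Weak Gibbsianness is usually regarded as the widest of the generalized notions [MRM], and even as too wide for a thermodynamic formalism [KLR]. We show:

**Generically, a translation invariant measure with continuous, strictly positive conditional probabilities has no translation invariant potential that converges absolutely almost everywhere.**

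The same conclusion holds for the joint measure of a suitable quenched model with independent disorder. In this model the quenched interaction itself converges absolutely, even in the mean. The obstruction comes entirely from the quenched free energy.

The difficulty is that an almost surely finite potential may be arbitrarily large on a small fraction of the sites, and these sites may depend on the whole configuration. Norm estimates and duality are then unavailable. We get around this by deleting from a hypothetical potential the terms that read too much of a given group of sites. A counting argument shows that the remaining terms, whatever their size, carry almost no information about a random function of that group.

The use of random tables in a Banach space of cocycles follows [BGMMT], and the averaging over translates follows [Su]. Counting half-space patterns is standard in learning theory. The exceptional set of sites plays a role similar to that of the pseudo-juntas of [Ha].

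We do not decide the question for the class treated in [K], that is, finite range models with finite-valued disorder. Our quenched example has infinite range and continuous disorder variables.

Chapter II states the results. Chapter III proves a finite volume obstruction, from which Chapter IV deduces the generic statement. Chapter V treats the quenched model and can be read independently.

## II. The Setting and the Results

Let $\Omega=\Omega_0^{\mathbb Z^d}$, $d\ge1$, and $(\tau_y\omega)_x=\omega_{x+y}$. "Invariant" always means translation invariant. A **potential** is a family of real measurable functions $U_A$ of $\omega_A$, indexed by the finite nonempty sets $A\subset\mathbb Z^d$. Its **load** at $x$ is
$$L_x(\omega):=\sum_{A\ni x}|U_A(\omega)|. \tag{2.1}$$

We call an invariant probability measure $\mu$ **invariantly weakly Gibbsian** if there is an invariant potential $U$ with the following two properties.

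* $L_0<\infty$ $\mu$-almost surely.
* For each finite $\Lambda$ and $\mu$-a.e. $\zeta$, the conditional law of $\omega_\Lambda$ given $\zeta_{\Lambda^c}$ has density proportional to
$$\exp\Big(-\sum_{A\cap\Lambda\ne\emptyset}U_A(\omega_\Lambda\zeta_{\Lambda^c})\Big) \tag{2.2}$$
with respect to the uniform a priori measure.

Some authors, e.g. [KLR], allow conditional convergence in (2.2). Our results concern absolute convergence, as in [LM] and in Theorems 2.3 and 2.4 of [K].

Suppose first that $2\le q:=|\Omega_0|<\infty$. Let $\omega^{a}$ be $\omega$ with the spin at the origin replaced by $a$. Let $\mathcal B$ be the space of invariant real functions $\psi(\omega,\omega')$, defined for pairs differing at finitely many sites, such that
$$\psi(\omega,\omega')+\psi(\omega',\omega'')=\psi(\omega,\omega'')$$
and $\omega\mapsto\psi(\omega,\omega^a)$ is continuous for every $a$. It is a Banach space with the norm $\|\psi\|:=\sup_{\omega,a}|\psi(\omega,\omega^a)|$.

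The formula
$$\gamma_\Lambda(\omega_\Lambda|\zeta)\propto e^{-\psi(\zeta,\,\omega_\Lambda\zeta_{\Lambda^c})}$$
identifies $\mathcal B$ with the set of all invariant, continuous, strictly positive specifications. Each of these has an invariant Gibbs measure. An invariant finite range potential $\Phi$ defines $\psi_\Phi(\omega,\omega'):=\sum_A(\Phi_A(\omega')-\Phi_A(\omega))$.

**Theorem 2.1 (Gibbs measures that are not invariantly weakly Gibbsian):** *Let $d\ge1$ and $q\ge2$. Let $\mathcal N$ be the set of $\psi\in\mathcal B$ for which no invariant Gibbs measure is invariantly weakly Gibbsian.*

*(a) $\mathcal N$ contains a dense $G_\delta$ subset of $\mathcal B$.*

*(b) For every $\varepsilon>0$ there is $\psi\in\mathcal N$ with $\|\psi\|\le\varepsilon$ and*
$$|\psi(\omega,\omega^a)-\psi(\tilde\omega,\tilde\omega^a)|\le CR^{-d/10}$$
*whenever $R\geq 1$ and $\omega,\tilde\omega$ agree on $[-R,R]^d$.*

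**Remark:** The measures in (b) have single-site conditional probabilities arbitrarily close to uniform, with a power law modulus of continuity. By [Koz] and [Su], the theorem becomes false if either invariance or absolute convergence is dropped. The proof excludes periodic potentials as well.

We turn to quenched models. Here $\omega_x=(\sigma_x,\eta_x)\in\{-1,1\}\times[0,1]$. The disorder variables $\eta_x$ are independent and uniform, with joint law $\mathbb P$. Given a quenched Gibbs measure $\mu[\eta]$, the **joint measure** is $K(d\sigma,d\eta):=\mathbb P(d\eta)\,\mu[\eta](d\sigma)$.

**Theorem 2.2 (No invariant Morita potential):** *For all $d\ge1$ and $\varepsilon\in(0,1]$ there is an invariant disordered potential $\Phi(\sigma,\eta)$ with*
$$\int\mathbb P(d\eta)\sum_{A\ni0}\max_\sigma|\Phi_A(\sigma,\eta)|\le\varepsilon \tag{2.3}$$
*and with the following properties.*

*(a) The quenched Gibbs measure is unique, and it is a product measure.*

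*(b) The finite volume conditional laws of $K$ are almost surely equivalent to the a priori measure.*

*(c) $K$ is not invariantly weakly Gibbsian.*

By (a) and (b), the failure is due neither to a quenched phase transition nor to a hard constraint.

## III. A finite volume obstruction

For an integer $\ell$ put $N:=\ell^d$ and $r:=\lceil N^{1/10}\rceil$, and consider the lattice cubes
$$B=[0,\ell)^d,\quad D=[0,2\ell)^d,\quad Y=(-2\ell,2\ell)^d,\quad \Lambda=[-2\ell,4\ell)^d.$$
Then $|\Lambda|=6^dN$. The cube $y+D$ lies in $\Lambda$ if $y\in Y$, and it is disjoint from $D$ otherwise.

To a function $g:\Omega_0^D\to[-1,1]$ we associate an invariant potential $\Phi^g$ and a function $F$ on $\Omega_0^\Lambda$:
$$\Phi^g_{y+D}:=\frac1N\,g\circ\tau_y,\qquad F:=\frac1N\sum_{y\in Y}g\circ\tau_y. \tag{3.1}$$
The Hamiltonian of $\Phi^g$ in $\Lambda$ with boundary condition $\zeta$ is $F+G_\zeta$, where $G_\zeta$ does not depend on $\omega_D$. We have $|F|\le4^d$ and $|F+G_\zeta|\le8^d$.

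We will add $\Phi^g$ to a given invariant finite range potential $\Phi$. Let $H_\zeta$ be the Hamiltonian of $\Phi$ in $\Lambda$, and let $\nu_\zeta\propto e^{-H_\zeta}$ be its Gibbs distribution.

Given $\kappa>0$, call $T\subset\Lambda$ **small** if $|T|\le\kappa|\Lambda|$. A **trial representation** consists of

* a boundary condition $\zeta$,
* a function $G$ on $\Omega_0^\Lambda$ that does not depend on $\omega_D$,
* arbitrary real functions $V_T$ of $\omega_T$, one for each small $T$.

Write $[t]_a$ for the truncation of $t$ to $[-a,a]$, and define
$$\begin{aligned}
W&:=\sum_{T\text{ small}}V_T-H_\zeta-G, & s_x&:=\sum_{T\ni x,\ T\text{ small}}|V_T|,\\
\chi&:=\Big(1-\frac1{\kappa|\Lambda|}\sum_{x\in\Lambda}\min(1,s_x/N)\Big)_+, & h&:=\chi\,[W]_{4^d}.
\end{aligned}\tag{3.2}$$
Thus $W$ is a candidate for $F$, and $\chi$ discards it when too many sites carry a large load.

**Proposition 3.1:** *For every $b\ge1$ there is $\kappa=\kappa(b,d,q)>0$ with the following property. Let $\Phi$ be invariant and of finite range, with $\|\psi_\Phi\|\le b$. For all large $\ell$ there is $g:\Omega_0^D\to[-1,1]$ such that $\|\psi_{\Phi^g}\|\le2^{d+1}/r$ and*
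$$\nu_\zeta\big((F-h)^2\big)\ge\tfrac13 \tag{3.3}$$
*for every trial representation.*

In this chapter $C,c$ denote positive constants depending only on $b,d,q$. We use three elementary facts about $\nu_\zeta$.

* Changing one spin changes the weight of a configuration by a factor of at most $e^b$.
* Any value of one spin has conditional probability at most $\rho:=(1+e^{-b})^{-1}<1$, given any collection of other spins.
* For large $\ell$ there are at most $e^{CN}$ different functions $H_\zeta$.

Choose $\alpha\in(0,1)$ and then $\kappa$ so that
$$(eq/\alpha)^\alpha\le\rho^{-1/2},\qquad (6^d\kappa)^\alpha=\tfrac14. \tag{3.4}$$
Put $k:=\lceil N^{1/5}\rceil$, $J:=N^{10}$ and $M:=JN$. Given $k$-element sets $S_1,\dots,S_J\subset B$, an **edge** is a pair $e=(j,z)$ with $z\in B$. We also write $e$ for the set $S_j+z\subset D$. There are $M$ edges. A set $T$ **sees** $e$ if $|T\cap e|>\alpha k$.

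**Lemma 3.2:** *For large $\ell$ the sets $S_j$ can be chosen so that every small set sees at most $N^2$ edges.*

**Proof:** Choose them independently and uniformly. A given small $T$ sees a given edge with probability at most $2^k(6^d\kappa)^{\alpha k}=2^{-k}$. Hence the probability that some small set sees edges with $N$ different indices $j$ is at most $2^{|\Lambda|}(JN2^{-k})^N$, which tends to zero. Each index belongs to $N$ edges. $\diamondsuit$

Fix such sets. Let the **tables** $\xi_j(u)$, for $j\le J$ and $u\in\Omega_0^{S_j}$, be independent uniform signs. Define
$$\xi_{(j,z)}(\omega):=\xi_j\big((\tau_z\omega)_{S_j}\big),\qquad \Psi:=M^{-1/2}\sum_e\xi_e. \tag{3.5}$$
Let $Z\subset\Omega_0^D$ be the set of configurations at which some single-site change alters $\Psi$ by more than $1/r$. With $\operatorname{dist}$ denoting Hamming distance, put
$$g(\omega):=[\Psi(\omega)]_1\,\min\big(1,\operatorname{dist}(\omega,Z)/r\big). \tag{3.6}$$

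A single-site change alters $g$ by at most $2/r$. Indeed, if both configurations lie in $Z$ then both values vanish. Otherwise each factor in (3.6) changes by at most $1/r$. Therefore $\|\psi_{\Phi^g}\|\le2^{d+1}/r$ for every choice of tables.

We now show that $\Psi$ is correlated with $F$ but with none of the functions $h$.

**Lemma 3.3:** *With probability tending to one as $\ell\to\infty$, the bound $|\nu_\zeta(h\Psi)|\le CN^{-3/2}$ holds for all trial representations simultaneously.*

**Proof:** For an edge $e$, define $W^e,s_x^e,\chi^e,h^e$ by (3.2) after deleting all $V_T$ for which $T$ sees $e$.

*Step 1: the effect of the deletions.* We claim that at every configuration
$$\sum_e|h-h^e|\le CN^4. \tag{3.7}$$
We start from
$$|h-h^e|\le4^d|\chi-\chi^e|+\chi\,\big|[W]_{4^d}-[W^e]_{4^d}\big|.$$

By Lemma 3.2, $\sum_e(s_x-s^e_x)\le N^2s_x$. Concavity gives
$$\min(1,s/N)-\min(1,s'/N)\le(s-s')/s\qquad(0\le s'\le s,\ s>0).$$
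Hence $\sum_e|\chi-\chi^e|\le N^2/\kappa$, however large the loads are.

For the second term we may assume $\chi>0$. Then $P:=\{x:s_x\ge N\}$ is small. So $P$ sees at most $N^2$ edges, and each of them contributes at most $2\cdot4^d$. Any other edge can be seen only by sets $T\not\subset P$. These edges contribute in total at most
$$N^2\sum_{T\not\subset P}|V_T|\le N^2\sum_{x\notin P}s_x\le N^3|\Lambda|.$$
This proves (3.7).

*Step 2: counting.* We claim that, with probability tending to one,
$$|\nu_\zeta(h^e\xi_e)|\le CN^{-10} \tag{3.8}$$
for all edges and all trial representations.

Condition on $\omega_{\Lambda\setminus e}$ and write $u=\omega_e$. The conditional weights satisfy $w(u)\le\rho^k$. There are at most $e^{CN}$ possibilities for the edge $e$, the weights $w$, and $H_\zeta$ as a function of $u$. This list does not depend on the tables. Fix one possibility.

Let $\mathcal P$ be the linear span of the functions of $u$ that depend on at most $\alpha k$ coordinates. By (3.4),
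$$\dim\mathcal P\le\sum_{i\le\alpha k}\binom ki q^i\le(eq/\alpha)^{\alpha k}\le\rho^{-k/2}.$$
If $T$ does not see $e$, then both $V_T$ and $|V_T|$ belong to $\mathcal P$. Moreover $G$ is constant in $u$. So $W^e+H_\zeta$ and all the $s_x^e$ belong to $\mathcal P$.

Round $[W^e]_{4^d}$ and each $\min(1,s^e_x/N)$ down to a multiple of $N^{-10}$. This turns $h^e$ into a function $\hat h$ with $|\hat h-h^e|\le CN^{-10}$. Each of these $|\Lambda|+1$ rounded functions is determined by the membership of one point of $\mathcal P$ in at most $Cq^kN^{10}$ fixed closed half-spaces. Now $n$ closed half-spaces in dimension $t$ produce at most $\sum_{i\le t}\binom ni\le(n+1)^t$ membership patterns. Hence $\hat h$ belongs to a list, independent of the tables, of at most $\exp(CNk\rho^{-k/2})$ functions.

Since $\sum_uw(u)^2\le\rho^k$, Hoeffding's inequality [Ho] gives for each member of this list
$$\operatorname{Prob}\Big(\Big|\sum_uw(u)\hat h(u)\xi_e(u)\Big|>N^{-10}\Big)\le2\exp\big(-cN^{-20}\rho^{-k}\big).$$
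As $\rho^{-k/2}$ grows faster than any power of $N$, a union bound proves (3.8).

Together, (3.7) and (3.8) give $|\nu_\zeta(h\Psi)|\le CM^{-1/2}(N^4+MN^{-10})\le CN^{-3/2}$. $\diamondsuit$

**Lemma 3.4:** *With probability tending to one, $\nu_\zeta(\Psi^2)\le1.1$ and $\nu_\zeta(F\Psi)\ge2/3$ for all $\zeta$.*

**Proof:** *Step 1: concentration.* For $y\in Y$ let $\Gamma(\omega)$ be one of
$$\Psi(\omega)^2,\qquad[\Psi(\tau_y\omega)]_1\Psi(\omega),\qquad 1_Z(\tau_y\omega).$$
Then $|\Gamma|\le M$. For fixed $\omega$, the value $\Gamma(\omega)$ involves only those entries $\xi_j(u)$ for which $u$ is within Hamming distance one of a pattern $(\tau_z\omega)_{S_j}$ with $z\in B\cup(y+B)$.

Let $p_{j,u}$ be the $\nu_\zeta$-probability that the entry $(j,u)$ is involved. Then $p_{j,u}\le2Nkq\rho^k$ and $\sum_{j,u}p_{j,u}\le2JNkq$. Changing this entry changes $\nu_\zeta(\Gamma)$ by at most $2Mp_{j,u}$.

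By the bounded differences inequality [McD], $\nu_\zeta(\Gamma)$ deviates from its mean over the tables by more than $\rho^{k/4}$ with probability at most $2\exp(-N^{-C}\rho^{-k/2})$. We may therefore assume that no such deviation occurs for any $\zeta$, $y$ or $\Gamma$.

*Step 2: the first two means.* Let $z,z'\in Y+B$ with $z<z'$ lexicographically. The patterns $(\tau_z\omega)_{S_j}$ and $(\tau_{z'}\omega)_{S_j}$ coincide with $\nu_\zeta$-probability at most $\rho^k$. To see this, reveal the spins in lexicographic order: each spin in $S_j+z'$ has to copy an earlier one.

So, outside a set of $\nu_\zeta$-measure at most $N^C\rho^k$, the signs $\xi_{(j,z)}(\omega)$ with $z\in Y+B$ are distinct table entries, and hence independent. For such $\omega$ the mean of $\Psi^2$ is $1$. By symmetry the mean of $[\Psi\circ\tau_y]_1\Psi$ is
$$c_N\,|B\cap(y+B)|/N,$$
where $c_N$ is the mean of $[\Psi]_1\Psi$. By the central limit theorem, $c_N$ tends to $\mathbb E(X[X]_1)=\operatorname{Prob}(|X|<1)>0.68$, with $X$ standard normal.

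Since $\sum_{y\in Y}|B\cap(y+B)|=N^2$, we obtain, uniformly in $\zeta$,
$$\nu_\zeta(\Psi^2)=1+o(1),\qquad \frac1N\sum_{y\in Y}\nu_\zeta\big([\Psi\circ\tau_y]_1\Psi\big)=c_N+o(1). \tag{3.9}$$

*Step 3: the cutoff in (3.6).* Fix a configuration and a single-site change. The change of $\sqrt M\Psi$ is a sum of $J$ independent centered variables, one for each table, each bounded by $2k$. By Hoeffding's inequality, the configuration belongs to $Z$ with probability at most
$$2q|D|\exp\big(-N/(8k^2r^2)\big)\le\exp(-cN^{2/5}).$$
Step 1 now gives $\nu_\zeta(\tau_y\omega\in Z)\le2\rho^{k/4}$. Consequently
$$\nu_\zeta\big(\operatorname{dist}(\tau_y\omega,Z)<r\big)\le(q|D|e^b)^r\cdot2\rho^{k/4}\le\exp(-cN^{1/5}).$$
As $|\Psi|\le\sqrt M$, we may replace $[\Psi\circ\tau_y]_1$ by $g\circ\tau_y$ in (3.9). $\diamondsuit$

**Proof of Proposition 3.1:** Choose tables for which the conclusions of Lemmas 3.3 and 3.4 both hold. By the Cauchy–Schwarz inequality,
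$$\nu_\zeta\big((F-h)^2\big)\ge\frac{\nu_\zeta((F-h)\Psi)^2}{\nu_\zeta(\Psi^2)}\ge\frac{(2/3-CN^{-3/2})^2}{1.1}\ge\frac13$$
for large $\ell$. $\diamondsuit$

## IV. Construction of Specifications – Proof of Theorem 2.1

For each invariant finite range $\Phi$ we apply Proposition 3.1 with $b=\max(1,\lceil\|\psi_\Phi\|\rceil)$. For each sufficiently large $\ell$ we fix the resulting $g$. Let $\mathcal O(\Phi,\ell)\subset\mathcal B$ be the open ball with center $\psi_\Phi+\psi_{\Phi^g}$ and radius $N^{-2}$.

**Lemma 4.1:** *If $\psi\in\mathcal O(\Phi_n,\ell_n)$ for some sequence with $\ell_n\to\infty$, then $\psi\in\mathcal N$.*

**Proof:** The norms $\|\psi_{\Phi_n}\|$ are bounded. Passing to a subsequence, we may assume that $b$ and $\kappa$ are constant. We drop the index $n$.

Suppose that an invariant Gibbs measure $\mu$ for $\psi$ is invariantly weakly Gibbsian, with potential $U$. Since the specification is positive, for $\mu$-a.e. $\zeta$ the sums
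$$V_T(\omega):=\sum_{A:\,A\cap\Lambda=T}U_A(\omega_\Lambda\zeta_{\Lambda^c}),\qquad\emptyset\ne T\subset\Lambda,$$
converge absolutely for all $\omega_\Lambda$. Comparing the two expressions for the conditional law in $\Lambda$ gives
$$\sum_{T\subset\Lambda}V_T=H_\zeta+F+G_\zeta+c(\zeta)+\mathrm{err},\qquad|\mathrm{err}|\le|\Lambda|N^{-2}. \tag{4.1}$$

Take the trial representation formed by $\zeta$, by $G=G_\zeta+c(\zeta)$, and by the $V_T$ with $T$ small. Since $|F+G_\zeta|\le8^d$, (4.1) shows that $\mu(\,\cdot\,|\zeta_{\Lambda^c})\ge c_d\,\nu_\zeta$ with $c_d>0$ depending only on $d$. By (3.3),
$$\mu\big((F-h)^2\big)\ge c_d/3. \tag{4.2}$$

We now show that $h-F\to0$ in $\mu$-probability. As $|h-F|\le2\cdot4^d$, this contradicts (4.2).

First, $s_x\le L_x$. By invariance and dominated convergence,
$$\mu(1-\chi)\le\kappa^{-1}\mu\big(\min(1,L_0/N)\big)\to0.$$

Next put $L'_x:=\sum_{A\ni x,\,|A|>\kappa|\Lambda|}|U_A|$. Then $L_0'\to0$ almost surely. Fix $\delta>0$. By invariance and Markov's inequality, with probability tending to one the set $Q:=\{x\in\Lambda:L_x'>\delta\}$ has at most $\kappa|\Lambda|/2$ elements. In that case every $T$ that is not small has at least $\kappa|\Lambda|/2$ sites outside $Q$, and so
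$$\sum_{T\text{ not small}}|V_T|\le\frac2{\kappa|\Lambda|}\sum_{x\in\Lambda\setminus Q}L_x'\le\frac{2\delta}\kappa.$$
By (4.1), $W-F\to0$ in probability. Since $|F|\le4^d$ and $\chi\to1$ in probability, the claim follows. $\diamondsuit$

**Proof of Theorem 2.1:** (a) The elements $\psi_\Phi$ with $\Phi$ of finite range are dense in $\mathcal B$ [Su]. We recall the argument. Given $\psi$, fix a constant configuration $o$ and set
$$\Phi_{y+B}(\omega):=N^{-1}\psi\big(o,\,\omega_{y+B}\,o_{(y+B)^c}\big).$$
Then $\psi_\Phi(\omega,\omega^a)$ is the average of $\psi(\tilde\omega,\tilde\omega^a)$ over the truncations $\tilde\omega$ of $\omega$ to those cubes $y+B$ which contain the origin. By uniform continuity, $\psi_\Phi\to\psi$ as $\ell\to\infty$.

Since $\|\psi_{\Phi^g}\|\to0$, the open set $\mathcal O_n:=\bigcup_\Phi\bigcup_{\ell\ge n}\mathcal O(\Phi,\ell)$ is dense. By Baire's theorem $\bigcap_n\mathcal O_n$ is a dense $G_\delta$. By Lemma 4.1 it is contained in $\mathcal N$.

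(b) Start with $\Phi_1=0$ and $\ell_0=N_0=1$. Given $\Phi_n$, choose $\ell_n\ge2\ell_{n-1}$ so large that Proposition 3.1 applies and
$$\|\psi_{\Phi^{g_n}}\|\le2^{-n}\min(\varepsilon,N_{n-1}^{-2}).$$
Put $\Phi_{n+1}:=\Phi_n+\Phi^{g_n}$. Then $\psi:=\sum_n\psi_{\Phi^{g_n}}$ has norm at most $\varepsilon$ and lies in every $\mathcal O(\Phi_n,\ell_n)$. Hence $\psi\in\mathcal N$.

Only the terms with $2\ell_n>R$ contribute to the difference in (b). Their total contribution is at most $\sum_{2\ell_n>R}2^{d+2}\ell_n^{-d/10}\le CR^{-d/10}$. $\diamondsuit$

## V. A quenched example – Proof of Theorem 2.2

The spins will be independent, in random fields that count rare coincidences in the disorder. The free energy of a spin has a kink where its field changes sign. We show that a potential with finite load cannot reproduce all of these kinks. The parameters of this chapter are unrelated to those of Chapter III.

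**(i) The model.** For each $n\ge1$ put $a=a_n:=\varepsilon2^{-n}/3$. Choose the following parameters in order, suppressing the index $n$.

1. An integer $w\ge n^2/a$. Put $r:=w^2$, $m:=w^4$ and $f(t):=\log(1+e^{-2a(t-m)})$.
2. An integer $k\geq 1$ with $rk2^{-k}\le1/n$. Put $\pi:=1/(mk)$.
3. A cube $B$ with $N\ge mk$ sites, so large that $M:=\binom Nk\ge10m$ and
$$N\pi\,e^{-f(t)}\operatorname{Prob}\big(\mathrm{Bin}(M,m/M)=t\big)\ge1\quad\text{for all integers } t \text{ with } |t-m|\le4r. \tag{5.1}$$
This is possible because the binomial law converges to a Poisson law.
4. A multiple $q$ of $M$, and a set $\mathcal A\subset\{1,\dots,q\}^k$ of density $m/M$, with the following property. Let $\mathcal Q$ be the linear span of the functions on $\{1,\dots,q\}^k$ that ignore at least one coordinate. For every $Q\in\mathcal Q$, the densities of $\{|Q|>1\}$ inside $\mathcal A$ and inside $\mathcal A^c$ differ by at most $1/(nr)$.

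For large $q$, a uniformly chosen set of the prescribed density satisfies 4. Indeed, $\dim\mathcal Q\le kq^{k-1}$. Counting half-space patterns shows that there are at most $(2q^k+1)^{kq^{k-1}}=e^{o(q^k)}$ sets $\{|Q|>1\}$. By Hoeffding's inequality for sampling without replacement [Ho], each of them violates the condition with probability at most $2e^{-cq^k}$, where $c>0$ does not depend on $q$.

By a measure isomorphism we identify $\eta_x$ with the following family of independent variables.

* A **type** $t_x\in\{0,1,2,\dots\}$, with $\mathbb P(t_x=n)=\pi_n$ for $n\ge1$. Note that $\pi_n\le2^{-n}$.
* **Shares** $u_x(n,S,s)$, uniform on $\{1,\dots,q_n\}$. There is one for each $n$, each $k_n$-element set $S\subset B_n$, and each $s\in S$.

At level $n$, an **edge** of the site $c$ is a pair $(c,S)$. It is **active** if
$$u_{c,S}:=\big(u_{c+s}(n,S,s)\big)_{s\in S}\in\mathcal A_n,$$
with the coordinates in lexicographic order. Different edges use different shares. Let $X_{c,n}$ be the number of active level $n$ edges of $c$. It is binomial with mean $m_n$.

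Define the field $h_c:=a_n(X_{c,n}-m_n)$ if $t_c=n\ge1$, and $h_c:=0$ if $t_c=0$. The Hamiltonian $-\sum_c h_c\sigma_c$ comes from the potential with the terms
$$-a_n\sigma_c\,1_{t_c=n}\,1_{(c,S)\text{ active}}\ \text{ on }\{c\}\cup(c+S),\qquad a_nm_n\sigma_c\,1_{t_c=n}\ \text{ on }\{c\}.$$
The left side of (2.3) is at most $\sum_n\pi_na_nm_n(k_n+2)\le3\sum_na_n=\varepsilon$. The quenched Gibbs measure is $\prod_ce^{h_c\sigma_c}/(2\cosh h_c)$, which proves (a).

Let $\eta'$ arise from $\eta$ by resampling the disorder in a finite set. By (2.3), $\sum_c|h_c(\eta)-h_c(\eta')|<\infty$ almost surely. Hence $\mu[\eta]$ and $\mu[\eta']$ are equivalent product measures with positive marginals. Part (b) follows by Fubini's theorem.

**(ii) Reduction to one spin.** Assume that $K$ is invariantly weakly Gibbsian, with potential $U$. Fix a large level $n$. Call a site $x$ **heavy** if $L_x>n$, and **light** otherwise. Then
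$$\gamma:=K(L_0>n)\to0\qquad(n\to\infty).$$
From now on $o(1)$ refers to $n\to\infty$, and $C,c$ are absolute constants. We identify the level $n$ edges of the origin with the $k$-element subsets of $B$, and we write $X:=X_{0,n}$.

Condition on $\mathcal E:=\{t_0=n,\ \sigma_0=1\}$. Let $u:=(u_{0,S})_S$, and let $\zeta$ collect all other variables. The shares $u$ enter no field other than $h_0$. So, given $\mathcal E$, the variable $u$ is independent of $\zeta$ and has law proportional to $e^{-f(X)}$.

For nonempty $T\subset B$ put $V_T:=\sum_{A\cap B=T}U_A$. Comparing with (2.2) in the volume $B$, we find that for a.e. $\zeta$ and all $u$
$$\sum_{T\subset B}V_T=f(X)+c(\zeta). \tag{5.2}$$
Here $\sum_{T\ni x}|V_T|\le L_x$, and $V_T$ depends on $u$ only through the shares stored at sites of $T$.

For a set $R$ of edges define
$$W(R):=\sum_{\substack{T\subset B,\ |T|\le N/2\\ T\text{ contains no }S\in R}}V_T-c(\zeta). \tag{5.3}$$

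The first lemma shows that heavy sites remain rare under the conditionings we need.

**Lemma 5.1:** *(a) If $|t-m|\le4r$, then given $\mathcal E$ and $X=t$, the probability that $B$ has more than $N/4$ heavy sites is at most $4\sqrt{2\gamma}$.*

*(b) Given $t_0=n$, the expected number of active edges of the origin that consist only of heavy sites is at most $m\sqrt{3\gamma}$.*

**Proof:** (a) The events $\mathcal C_c:=\{t_c=n,\sigma_c=1,X_{c,n}=t\}$ are independent. By (5.1) their common probability $\beta$ is at least $1/N$. Invariance and the Cauchy–Schwarz inequality give
$$K\Big(1_{\mathcal C_0}\sum_{x\in B}1_{x\text{ heavy}}\Big)=K\Big(1_{0\text{ heavy}}\sum_{c\in-B}1_{\mathcal C_c}\Big)\le\sqrt{2\gamma}\,N\beta.$$
Divide by $\beta$ and use Markov's inequality.

(b) Let $I$ be the number of active level $n$ edges $(c,S)$ with $t_c=n$ and $0\in c+S$. Then $I=\sum_{c\in-B}1_{t_c=n}I_c$, where the $I_c$ are independent binomial variables of mean $mk/N\le1$, independent of the types. So $I$ has mean $1$ and variance at most $2$. By invariance,
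$$K\Big(1_{t_0=n}\sum_{S\text{ active}}\ \sum_{x\in S}1_{x\text{ heavy}}\Big)=K(1_{0\text{ heavy}}\,I)\le\sqrt{3\gamma}.$$
Divide by $\pi k=1/m$. $\diamondsuit$

The next lemma is the main step. Deleting the terms that contain some chosen active edges has nearly the same effect as making those edges inactive.

**Lemma 5.2:** *Let $|t-m|\le4r$ and $0\le j\le4r$. Condition on $\mathcal E$ and $X=t+j$, and let $R$ be a uniformly chosen set of $j$ active edges. Then, uniformly in $t$ and $j$,*
$$\operatorname{Prob}\big(|W(R)-f(t)|>5n\big)=o(1). \tag{5.4}$$

**Proof:** We first consider a different experiment. Condition on $\mathcal E$ and $X=t$, and let $R$ be a uniformly chosen set of $j$ *inactive* edges.

By Lemma 5.1(a) we may assume that the set $P$ of heavy sites in $B$ has at most $N/4$ elements. We have
$$\sum_T|V_T|\,|T\setminus P|\le nN. \tag{5.5}$$
In particular, the terms with $|T|>N/2$ have total absolute value at most $4n$.

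At least half of all edges are inactive. So a uniformly chosen inactive edge $S$ satisfies $\operatorname{Prob}(S\subset P)\le2\cdot4^{-k}$, and for $|T|\le N/2$
$$\operatorname{Prob}(S\subset T,\ S\not\subset P)\le2\,\frac{k\,|T\setminus P|}{N}\,2^{-(k-1)}.$$

Thus $R$ has no member contained in $P$, except with probability at most $8/n$. Consider the terms with $|T|\le N/2$ that contain a member $S\not\subset P$ of $R$. By (5.5), their total absolute value has expectation at most $4jk2^{-k}n\le16$. It therefore exceeds $n$ with probability at most $16/n$. In view of (5.2), this proves (5.4) for the auxiliary experiment.

Now compare the two experiments. In both, $R$ and the set of active edges outside $R$ form a uniformly distributed pair of disjoint sets of sizes $j$ and $t$. In both, $\zeta$ is independent of the rest and has the same law. Given the pair, the $u_{0,S}$ are independent. The only difference is that for $S\in R$ the variable $u_{0,S}$ is uniform on $\mathcal A$ in one experiment and on $\mathcal A^c$ in the other.

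Change these $j$ laws one at a time. No set $T$ in (5.3) contains an edge $S\in R$. Hence, with all other variables fixed, $(W(R)-f(t))/(5n)$ belongs to $\mathcal Q$ as a function of $u_{0,S}$. By the choice of $\mathcal A$, each change alters the probability in (5.4) by at most $1/(nr)$. The total alteration is at most $4/n$. $\diamondsuit$

**(iii) Proof of Theorem 2.2(c):** Condition on
$$\mathcal E\cap\{m+r\le X\le m+2r\}.$$
Since $r=\sqrt m$, the central limit theorem shows that this event has probability at least $c$ given $t_0=n$. Call an active edge **light** if it contains a light site. By Lemma 5.1(b), with probability $1-o(1)$ there are at least $m/2$ light edges.

Given the configuration, choose three independent random sets of edges.

* $R_0$ contains each active edge independently with probability $p_0:=(X-m)/X$. Note that $r/(2m)\le p_0\le2r/m$.
* $R_1$ and $R_2$ each contain each light edge independently with probability $p_1:=8w/m$.

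We estimate the second difference
$$\Delta:=W(R_0)-W(R_0\cup R_1)-W(R_0\cup R_2)+W(R_0\cup R_1\cup R_2)$$
in two ways.

*Upper bound.* A term $V_T$ survives in $\Delta$ only if $T$ contains no member of $R_0$, but contains a member of $R_1$ and a member of $R_2$. It then has coefficient one. Let $j_T$ be the number of light edges contained in $T$. Each light edge contains a site of load at most $n$, so $\sum_T|V_T|\,j_T\le nX\le2nm$. Hence, for every configuration,
$$\mathbb E|\Delta|\le\sum_T|V_T|\,e^{-p_0j_T}(p_1j_T)^2\le\frac{p_1^2}{p_0}\sum_T|V_T|\,j_T\le256\,n. \tag{5.6}$$

*Lower bound.* Given its size, $R_0$ is a uniform subset of the active edges. Moreover $|R_0|\le4r$ with probability $1-o(1)$. So Lemma 5.2 shows that
$$|W(R)-f(X-|R|)|\le5n \tag{5.7}$$
holds with probability $1-o(1)$ for $R=R_0$.

Given the configuration, each of the other three sets in $\Delta$ also has a product law on the active edges. Its inclusion probabilities differ from $p_0$ by at most $2p_1$. Its density with respect to the law of $R_0$ therefore has second moment at most
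$$\Big(1+\frac{4p_1^2}{p_0(1-p_0)}\Big)^{2m}\le C.$$
By the Cauchy–Schwarz inequality, (5.7) holds for all four sets with probability $1-o(1)$.

Put $y:=X-m-|R_0|$. Given the configuration, this is a centered binomial variable with variance between $w^2/2$ and $2w^2$. So $w\le y\le2w$ with probability at least $c$. With probability $1-o(1)$ we also have $|R_1|,|R_2|\ge3w$. The three sets are disjoint with probability $1-o(1)$, because their pairwise intersections have expected size $O(1/w)$.

When all of this happens, the four values of $X-|R|-m$ are
$$y,\qquad y-|R_1|,\qquad y-|R_2|,\qquad y-|R_1|-|R_2|.$$
Only the first is positive. Since $0\le f(t)-2a(m-t)_+\le\log2$, the corresponding second difference of $f$ is at least $2ay-2\log2\ge2n^2-2$. By (5.7),
$$\operatorname{Prob}\big(\Delta\ge2n^2-2-20n\big)\ge c-o(1).$$
For large $n$ this contradicts (5.6). $\diamondsuit$

**Remark:** Adding the terms $\log\cosh h_c$ to $\Phi$ gives the natural invariant Morita potential of this model. Its energy *differences* converge absolutely almost surely, since $\log\cosh$ is Lipschitz. Theorem 2.2 shows that no invariant rearrangement makes the terms themselves absolutely summable, even if the new terms may depend on the spins.
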